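\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}

\title{The Efficiency Bound for Weighted Average Derivatives with an Interval Censored Outcome:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaido (2013) characterizes the identified set of a weighted average derivative with an interval-valued outcome, and states a semiparametric efficiency bound for its support function. This paper gives a short, self-contained derivation of both. The derivation reveals a boundary term that the original calculation omits. If the term vanishes, Kaido's formula is the efficiency bound. If it does not, the bound is infinite and no regular estimator exists. The formula therefore holds, with no added assumption, whenever the bound is finite. The assertion that the bound is always finite is false, and we give an elementary counterexample.
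\end{abstract}

\section{Introduction}

Surveys often record income, wealth or expenditure in brackets. The analyst then sees covariates $Z\in\mathbb R^\ell$ and a pair $(Y_L,Y_U)$ enclosing the outcome $Y$. For a convex loss $\varrho$, such as the square loss or a quantile loss, the regression function is
\begin{equation}\label{eq:reg}
m(z)\in\operatorname{argmin}_u E[\varrho(Y-u)\mid Z=z].
\end{equation}
The data only place $m$ between the regression functions $m_L$ and $m_U$ of the two endpoints (Manski and Tamer, 2002). Hence the weighted average derivative $\theta=E[w(Z)\nabla m(Z)]$ is only set identified. Kaido (2013) shows that the identified set is convex and computes its support function $\upsilon$. His main result, Theorem 3.1, states that $\upsilon$ has a finite efficiency bound and gives the efficient influence function.\footnote{All references to Kaido's statements and proofs are to the arXiv version of December 2013. We have not compared it line by line with the journal version, Kaido (2017).}

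The first contribution of this paper is a short derivation of the bound. The original argument factors the likelihood and differentiates the support function at every point of a curve. It takes eleven lemmas and two auxiliary theorems. We use the linear paths $(1+\eta s)\,dP$ and differentiate only at $\eta=0$. Along these paths $\upsilon$ is the expectation of a function that is Lipschitz in $\eta$. One use of the implicit function theorem, one of dominated convergence and one integration by parts then give the derivative, uniformly over directions. We also prove the identification theorem on which the calculation rests.

The second contribution is a correction. Kaido's theorem cannot be proved in its full intended form, because that form is false. The regression function that attains $\upsilon$ jumps between $m_L$ and $m_U$. The proof of his Lemma C.9 integrates this function by parts using its almost-everywhere gradient, which misses the jump. We retain the jump and show that there are exactly two cases. Either it contributes nothing and his formula is correct, or the bound is infinite. The second case is the usual one: it occurs in every direction if $m_L<m_U$ at the modes of the weighted density of $Z$.

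Our argument draws on several literatures. Bounded smooth scores and the implicit function argument come from Newey and Stoker (1993), and are also used by Kaido. The sign rule for the support function appears in Beresteanu and Molinari (2008) and Bontemps, Magnac and Maurin (2012). Differentiating a maximum with the maximizer held fixed is the envelope argument (Milgrom and Segal, 2002). Luedtke and van der Laan (2016) and Khandamiryan and Semenova (2026) obtain influence functions of this kind for averages of pointwise optima. In those problems the objective contains no derivative of a density, so the jump is harmless. Semenova (2023, Example 3) extends Kaido's influence function to a model with controls.

That parameters carried by a null set have zero information goes back to Chamberlain (1986) and Khan and Tamer (2010). Chen and Gao (2025) and Munch and Gerds (2026) give recent results of this type, and Koo et al.\ (2026) concentrate perturbations near a boundary much as we do. We have not found the boundary term in the present problem noted elsewhere.

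Section \ref{sec:setup} describes the model and the identified set. Section \ref{sec:bound} states the main theorem, Section \ref{sec:example} gives the counterexample, and Section \ref{sec:conclusion} concludes. Proofs are in the appendix.

\section{General Setting}\label{sec:setup}

The observation $X=(Y_L,Y_U,Z)$ has law $P$, and $Y_L\le Y_U$ almost surely. The covariates have density $f$ on $\cZ\subset\mathbb R^\ell$. For a known weight $w\ge0$, put
\[
g\equiv wf,\qquad l\equiv-\nabla g/f .
\]
If $m$ is Lipschitz, integration by parts gives $\theta=E[m(Z)l(Z)]$; see \eqref{eq:ibp}. We omit the arguments $Z$ and $X$ inside expectations.

\subsection{Motivating example}

\begin{example}\label{ex:mode}
Let $\ell=1$, $m_L=0$ and $m_U=1$. Suppose $g$ rises from zero to a single peak at $z_0$ and then falls back to zero. The integral $-\int mg'\,dz$ is largest at $m=1\{z>z_0\}$, where it equals $g(z_0)$. The upper bound on $\theta$ is thus the height of a weighted density at its mode, which one does not expect to estimate at rate $\sqrt n$. The maximizing $m$ has derivative zero almost everywhere, so the entire value comes from its jump.
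\end{example}

\subsection{Identification when $Y$ is interval-valued}

A \emph{selection} is a random variable $Y$, possibly on an enlarged probability space, with $Y_L\le Y\le Y_U$. Following Kaido, the identified set is
\[
\Theta_0(P)\equiv\{E[ml]: m\text{ is measurable and solves \eqref{eq:reg} for some selection}\}.
\]
We use his assumptions, with the standard readings made explicit. Let $q$ be a nondecreasing version of $\varrho'$, and let $Q_j(z,u)\equiv E[q(Y_j-u)\mid Z=z]$ for $j=L,U$.

\begin{assumption}\label{as:Z}
(i) $\cZ$ is compact and convex with nonempty interior $\cZ^\circ$. Both $Z$ and $l(Z)$ have Lebesgue densities. (ii) $\varrho\ge0$ is convex, vanishes at zero, and tends to infinity at $\pm\infty$.
\end{assumption}

\begin{assumption}\label{as:w}
$w\in C^1(\cZ)$.
\end{assumption}

\begin{assumption}\label{as:P}
(i) The supports of $Y_L$ and $Y_U$ lie in the interior of a compact interval $D$. (ii) $f$ is positive and $C^1$ on $\cZ^\circ$, $g$ is continuous on $\cZ$ and zero on $\partial\cZ$, and $E\|l\|^2<\infty$. (iii) For each $z$ and $j$, $Q_j(z,\cdot)$ has a unique zero $m_j(z)$. (iv) $m_L$ and $m_U$ are continuously differentiable a.e., with bounded derivatives.
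\end{assumption}

Let $\bS$ be the unit sphere of $\mathbb R^\ell$. For $p\in\bS$ define
\[
\upsilon(p)\equiv\sup_{\theta\in\Theta_0(P)}p'\theta,\qquad
A_p\equiv\{z\in\cZ^\circ:p'l(z)>0\},\qquad \Delta\equiv m_U-m_L .
\]
Let $m_p$ equal $m_U$ on $A_p$ and $m_L$ elsewhere.

\begin{theorem}\label{thm:id}
Let Assumptions \ref{as:Z}, \ref{as:w} and \ref{as:P}(i)--(iii) hold.
\begin{enumerate}
\item[(a)] $\Theta_0(P)$ is compact and strictly convex.
\item[(b)] For every $p\in\bS$,
\begin{equation}\label{eq:supp}
\upsilon(p)=E[m_p\,p'l]=E[m_L\,p'l+\Delta\,(p'l)_+].
\end{equation}
This part does not require $l(Z)$ to have a density.
\item[(c)] Under Assumption \ref{as:P}(iv), $\Theta_0(P)$ is sharp. That is, each of its points is $E[ml]$ for a selection whose first-order condition has a unique solution $m$, and this $m$ is differentiable a.e.\ with bounded derivative. If $m_L$ and $m_U$ are Lipschitz, each point of the relative interior is attained with $m$ Lipschitz, and so equals $E[w\nabla m]$.
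\end{enumerate}
\end{theorem}

This is Kaido's Theorem 2.1, with sharpness understood for the functional $E[ml]$ that defines the set. At boundary points this functional can differ from $E[w\nabla m]$, as Example \ref{ex:mode} shows.

\section{Efficiency Bound}\label{sec:bound}

The data are i.i.d.\ draws from $P$. Let $\Phi$ be the class of bounded measurable functions of $x$ that are continuously differentiable in $z$ with bounded derivatives. Put $r_j(z)\equiv-\partial_uQ_j(z,m_j(z))$. The next condition is Kaido's Assumption 3.2.

\begin{assumption}\label{as:smooth}
(i) $r_L,r_U>\bar\epsilon$ on $\cZ$ for some $\bar\epsilon>0$. (ii) For $\varphi\in\Phi$, $E[\varphi\mid Z=z]$ is $C^1$ on $\cZ$. (iii) For $\varphi\in\Phi$ and $j=L,U$, $E[q(Y_j-u)\varphi\mid Z=z]$ is $C^1$ on $\cZ\times D$.
\end{assumption}

The model $\mathbf P$ consists of the laws, dominated by a fixed measure $\mu$, that satisfy Assumptions \ref{as:P} and \ref{as:smooth}.

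Kaido's Assumption 3.1(ii) also asks that $\mu\{F(z)=0\}=0$ for every measurable $F$. This fails for $F=0$, so his theorem as printed is vacuous. The condition is there to ensure $p'l(Z)\ne0$ almost surely, at $P$ and along his curves. We drop it. We need this property only at $P$, where it follows from Assumption \ref{as:Z}(i).

\subsection{Efficiency bound for an infinite dimensional parameter}\label{sec:defs}

Let $\cS\equiv\{s\in\Phi:Es=0\}$. For $s\in\cS$ and small $|\eta|$ define
\[
dP_{\eta,s}\equiv(1+\eta s)\,dP .
\]
Lemma \ref{lem:path} shows that these laws lie in $\mathbf P$. The space $\cS$ contains all centered smooth functions of compact support. It is therefore dense in $L^2_0(P)$, the space of mean-zero square-integrable functions, which is the largest possible tangent space.

Write $\dot\upsilon_s(p)$ for the derivative at $\eta=0$ of the support function along $P_{\eta,s}$. The variance bound in direction $p$ is
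\[
V(p)\equiv\sup_{s\in\cS,\ Es^2>0}\ \dot\upsilon_s(p)^2/Es^2 .
\]
It is finite exactly when the linear map $s\mapsto\dot\upsilon_s(p)$ is the inner product with an element of $L^2_0(P)$. That element is the \emph{efficient influence function}. The \emph{inverse information covariance functional} $I^{-1}(p_1,p_2)$ is the covariance of the efficient influence functions at $p_1$ and $p_2$, when both exist.

An estimator $T_n$ of a parameter $\kappa$ is \emph{regular} if, for every $s\in\cS$, the sequence $\sqrt n\{T_n-\kappa(P_{1/\sqrt n,s})\}$ converges in law under $P^n_{1/\sqrt n,s}$ to one and the same tight limit. The only result we take from efficiency theory is the following form of Theorem 3.11.2 in van der Vaart and Wellner (1996). Its local asymptotic normality condition holds because each $s$ is bounded.

\medskip\noindent\textbf{Convolution theorem.} \emph{Let $\kappa$ take values in a Banach space and let $\mathcal H\subseteq\cS$ be a linear subspace. Suppose $\eta^{-1}\{\kappa(P_{\eta,s})-\kappa(P)\}\to\dot\kappa(s)$ in norm for $s\in\mathcal H$, where $\dot\kappa$ is linear and bounded for the $L^2(P)$ norm. Then the limit of any regular estimator has the law of $\mathbb G_0+\mathbb W$. Here $\mathbb G_0$ and $\mathbb W$ are tight and independent, and for every continuous linear functional $\beta$ the variable $\beta(\mathbb G_0)$ is centered normal with variance $\sup_{s\in\mathcal H}\beta(\dot\kappa(s))^2/Es^2$.}
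\medskip

Kaido defines differentiability and regularity along all continuously differentiable curves of root densities. Our paths are such curves, and our scores are dense. Hence his $I^{-1}$, whenever it is defined, equals ours, and an estimator that is regular in his sense is regular in ours. We make no claim of differentiability along other curves, and the convolution theorem needs none.

\subsection{Semiparametric efficiency bounds for support functions}

Let $\nabla m_p$ equal $\nabla m_U$ on $A_p$ and $\nabla m_L$ elsewhere. Let $\zeta_p(x)$ equal $q(y_j-m_j(z))/r_j(z)$, with $j=U$ on $A_p$ and $j=L$ elsewhere. Kaido's proposed influence function is
\[
\psi_p(x)\equiv w(z)\,p'\nabla m_p(z)-\upsilon(p)+p'l(z)\,\zeta_p(x).
\]
With $\partial_p\equiv p'\nabla$, define the \emph{jump functional}
\begin{equation}\label{eq:J}
J_p(b)\equiv-\int_{A_p}\partial_p(\Delta gb)\,dz,\qquad b\in C^1(\cZ).
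\end{equation}
When $\partial A_p$ is smooth, the divergence theorem turns this into an integral over the surface on which $m_p$ jumps. We do not assume such smoothness.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:Z} and \ref{as:w} hold, and let $P\in\mathbf P$.
\begin{enumerate}
\item[(a)] For $s\in\cS$ and $b(z)=E[s\mid Z=z]$, the derivative $\dot\upsilon_s$ exists in the supremum norm of $C(\bS)$, and
\begin{equation}\label{eq:deriv}
\dot\upsilon_s(p)=E[\psi_ps]+J_p(b).
\end{equation}
Moreover $E\psi_p=-J_p(1)$.
\item[(b)] If $J_p=0$, then $\psi_p$ is the efficient influence function of $\upsilon(p)$. If $J_p\ne0$, then $V(p)=\infty$ and $\upsilon(p)$ has no regular estimator.
\item[(c)] Whenever $I^{-1}(p_1,p_2)$ is defined,
\begin{equation}\label{eq:cov}
I^{-1}(p_1,p_2)=E[\psi_{p_1}\psi_{p_2}].
\end{equation}
The limit of any regular estimator of $\upsilon$ in $C(\bS)$ has the law of $\mathbb G_0+\mathbb W$, where $\mathbb G_0$ is a tight centered Gaussian process with covariance \eqref{eq:cov} and $\mathbb W$ is independent of $\mathbb G_0$.
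\end{enumerate}
\end{theorem}

Part (c) is Kaido's formula, under his assumptions, in every case where the bound exists. Part (b) says exactly when it exists. The following criteria are easy to check.

\begin{proposition}\label{prop:crit}
Under the conditions of Theorem \ref{thm:main}:
\begin{enumerate}
\item[(i)] If $\Delta g=0$ on $\{z\in\cZ^\circ:p'l(z)=0\}$, then $J_p=0$.
\item[(ii)] If $\Delta>0$ at every maximizer of $g$, then $J_p\ne0$ for every $p\in\bS$.
\end{enumerate}
\end{proposition}

Case (i) includes $m_L=m_U$, where \eqref{eq:cov} is the bound of Newey and Stoker (1993).

\begin{remark}\label{rem:known}
If the law of $Z$ is known, the admissible scores have $b=0$, and \eqref{eq:deriv} becomes $E[p'l\,\zeta_ps]$. These scores include $\varphi-E[\varphi\mid Z]$ for every $\varphi\in\Phi$, so they are dense among square-integrable functions with conditional mean zero. Since $E[\zeta_p\mid Z]=0$, the bound in that model is $E[(p_1'l)(p_2'l)\zeta_{p_1}\zeta_{p_2}]$ at every $P\in\mathbf P$. The infinite bound is thus caused by not knowing $f$.
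\end{remark}

\begin{remark}
The identity $\upsilon(p)=E[w\,p'\nabla m_p]+J_p(1)$ also holds for the density weight $w=f$ when $f\in C^1(\cZ)$. If $\Delta$ is a positive constant, then $J_p(1)=\Delta E[(p'l)_+]>0$. The summands in the expansion of Kaido's Theorem 4.1(b) then have mean $-2J_p(1)$, which is incompatible with the centered limit in his Theorem 4.1(c).
\end{remark}

\section{A Counterexample in Mean Regression}\label{sec:example}

This section disproves the finiteness claim directly, without using Theorem \ref{thm:main}. Let $Z$ be uniform on $[-1,1]$ and let $w(z)=1-z^2$. Let $(Y_L,Y_U)$ be any bounded pair, independent of $Z$, with $Y_L\le Y_U$, $EY_L=0$ and $EY_U=1$. Use the square loss. If a globally bounded $q$ is wanted, use a Huber loss that agrees with it on $D-D$. Then
\[
g(z)=\tfrac12(1-z^2),\qquad l(z)=2z,\qquad m_L=0,\qquad m_U=1,\qquad r_L=r_U=1 .
\]
Assumptions \ref{as:Z}--\ref{as:P} and \ref{as:smooth}(i) are immediate. Assumption \ref{as:smooth}(ii)--(iii) follows from independence by differentiating under the expectation.

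By \eqref{eq:supp}, $\upsilon(1)=\frac12$. Thus $\psi_1=-\frac12+2Z\zeta_1$, and $E[\psi_1\mid Z]=-\frac12$. The proposed influence function does not even have mean zero.

Recentering does not repair it. For integers $k\ge1$ put
\[
c_k\equiv E[(1-Z^2)^k],\qquad s_k(z)\equiv(1-z^2)^k-c_k .
\]
Under $P_{\eta,s_k}$ the functions $m_L$ and $m_U$ are unchanged, and $g$ becomes
\[
\tfrac12\,t\,(1-\eta c_k+\eta t^k),\qquad t=1-z^2 .
\]
For $|\eta|<1/(k+2)$ this is increasing in $t$, so it has a single peak at $z=0$. By Example \ref{ex:mode}, the support function at $p=1$ is exactly $\frac12\{1+\eta(1-c_k)\}$. Therefore
\[
\dot\upsilon_{s_k}(1)=\tfrac12(1-c_k),\qquad\text{whereas}\qquad E[\psi_1s_k]=0 .
\]
Since $c_k\to0$ and $Es_k^2\le c_{2k}$, we get
\[
V(1)\ \ge\ \frac{(1-c_k)^2}{4c_{2k}}\ \longrightarrow\ \infty .
\]
Along each of these paths $l$ is a nonconstant rational function, so $l(Z)$ has a density. The example therefore also has the property for which Kaido's Assumption 3.1(ii) was introduced.

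The finite case can occur without point identification. Keep $Z$ and $w$, and let $(Y_L,Y_U)$ equal $(0,1)$ with conditional probability $Z^2/2$ and $(0,0)$ otherwise. Then $\Theta_0(P)=[-\frac18,\frac18]$. Since $\Delta(0)=0$, Proposition \ref{prop:crit}(i) applies and \eqref{eq:cov} holds.

\section{Concluding remarks}\label{sec:conclusion}

The derivative of the support function is the sum of Kaido's expression and a term carried by the set where the extremal regression function jumps. His covariance formula holds exactly when that term vanishes, and otherwise the bound is infinite. We have not constructed estimators or determined the best rate of convergence in the irregular case. The results of Chen and Gao (2025) on integrals over submanifolds are a natural starting point for that question.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Beresteanu, A., and F. Molinari (2008): Asymptotic properties for a class of partially identified models. \emph{Econometrica} 76, 763--814.

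Bontemps, C., T. Magnac, and E. Maurin (2012): Set identified linear models. \emph{Econometrica} 80, 1129--1155.

Chamberlain, G. (1986): Asymptotic efficiency in semi-parametric models with censoring. \emph{Journal of Econometrics} 32, 189--218.

Chen, X., and W. Y. Gao (2025): Thin sets are not equally thin: minimax learning of submanifold integrals. arXiv:2507.12673.

Kaido, H. (2013): Asymptotically efficient estimation of weighted average derivatives with an interval censored variable. arXiv:1312.6102.

Kaido, H. (2017): Same title. \emph{Econometric Theory} 33.

Khan, S., and E. Tamer (2010): Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} 78, 2021--2042.

Khandamiryan, G., and V. Semenova (2026): Adaptive estimation of aggregated values of conditional linear programs. arXiv:2606.08359.

Koo, T., E. A. Stuart, K. E. Rudolph, and C. H. Miles (2026): Causal effects of modified treatment policies under positivity violations: partial identification and inference. arXiv:2608.23971.

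Luedtke, A. R., and M. J. van der Laan (2016): Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. \emph{Annals of Statistics} 44, 713--742.

Manski, C. F., and E. Tamer (2002): Inference on regressions with interval data on a regressor or outcome. \emph{Econometrica} 70, 519--546.

Milgrom, P., and I. Segal (2002): Envelope theorems for arbitrary choice sets. \emph{Econometrica} 70, 583--601.

Munch, A., and T. A. Gerds (2026): Nonparametric inference for sublevel-set probabilities of conditional average treatment effect functions. arXiv:2605.15373.

Newey, W. K., and T. M. Stoker (1993): Efficiency of weighted average derivative estimators and index models. \emph{Econometrica} 61, 1199--1223.

Rockafellar, R. T. (1970): \emph{Convex Analysis}. Princeton University Press.

Semenova, V. (2023): Debiased machine learning of set-identified linear models. \emph{Journal of Econometrics} 235; arXiv:1712.10024.

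van der Vaart, A. W. (1991): On differentiable functionals. \emph{Annals of Statistics} 19, 178--204.

van der Vaart, A. W., and J. A. Wellner (1996): \emph{Weak Convergence and Empirical Processes}. Springer.
\par}

\clearpage
\appendix
\begin{center}{\large\sc Supplemental Appendix}\end{center}

Appendix A fixes conventions. Appendix B proves Theorem \ref{thm:id}, and Appendix C proves Theorem \ref{thm:main} and Proposition \ref{prop:crit}.

\section{Notation and Definitions}

A $C^1$ function on a compact convex set is the restriction of a $C^1$ function on a neighborhood. By Whitney's extension theorem, this is the same as having derivatives that are continuous up to the boundary. Conditional expectations refer to one fixed conditional law of $(Y_L,Y_U)$ given $Z$, carried by the support of $(Y_L,Y_U)$.

The zero $m_j(z)$ is the unique minimizer of $E[\varrho(Y_j-u)\mid Z=z]$. Moving $u$ into the convex hull of the support of $Y_j$ cannot raise the loss, so $m_j(z)$ lies in the interior of $D$.

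For every Lipschitz function $h$ on $\cZ$,
\begin{equation}\label{eq:ibp}
\int_{\cZ}\partial_p(hg)\,dz=0 .
\end{equation}
Indeed, $\nabla(hg)=g\nabla h-hlf$ is integrable. On almost every chord of $\cZ$ parallel to $p$, the function $hg$ is locally Lipschitz in the interior, has an integrable derivative, and tends to zero at both ends. Fubini's theorem gives \eqref{eq:ibp}.

\section{Proof of Theorem \ref{thm:id}}

\emph{Step 1: The regression functions of selections form the set $\mathcal M$ of measurable $m$ with $m_L\le m\le m_U$ a.s.}

For a selection $Y$ put $Q(z,u)=E[q(Y-u)\mid Z=z]$. Then $-Q(z,\cdot)$ is the a.e.\ derivative of the convex objective in \eqref{eq:reg}, and $Q_L\le Q\le Q_U$. Since $Q_L>0$ to the left of $m_L$ and $Q_U<0$ to the right of $m_U$, every minimizer lies in $[m_L,m_U]$.

Conversely, let $m\in\mathcal M$. Take $Y=Y_L$ where $m=m_L$, and $Y=Y_U$ where $m=m_U>m_L$. At any other $z$, let $Y_*$ be uniform on $[Y_L,Y_U]$ given $X$, and put
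\[
a=Q_U(z,m(z))>0,\quad c=-Q_L(z,m(z))>0,\quad d=E[q(Y_*-m(z))\mid Z=z].
\]
Then $d\le a$. By an independent randomization, let $Y$ be $Y_L$, $Y_*$ or $Y_U$, with probabilities proportional to the positive numbers $(a+c)/c$, $1$ and $(a+c-d)/a$. This makes $Q(z,m(z))=0$.

Suppose $u\ne m(z)$ were another zero. By monotonicity, $q(Y-u)=q(Y-m(z))$ a.s.\ given $Z=z$. So $q$ is constant between $y-u$ and $y-m(z)$ for $y=Y_L$, for $y=Y_U$, and for a dense set of $y$ in between. These intervals have the same positive length and overlap. Hence $q(Y_L-m(z))=q(Y_U-m(z))$ a.s., which contradicts $-c<a$. The zero is therefore unique, and so is the minimizer.

\medskip\noindent\emph{Step 2: Parts (a) and (b).}
The set $\mathcal M$ is bounded, closed and convex in $L^2(P)$, hence weakly compact. Its image $\Theta_0(P)$ under $m\mapsto E[ml]$ is therefore compact and convex. For $m\in\mathcal M$ we have $m\,p'l\le m_p\,p'l$ a.s., and $m_p\in\mathcal M$. This gives \eqref{eq:supp}. If $l(Z)$ has a density, then $p'l\ne0$ a.s., so only $m=m_p$ attains the maximum. Every supporting hyperplane thus meets $\Theta_0(P)$ in one point, which is strict convexity.

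\medskip\noindent\emph{Step 3: Part (c).}
The functions $m_L+t\Delta$, with $t:\mathbb R^\ell\to[0,1]$ smooth, form a convex set that is dense in $\mathcal M$. Their image is convex and dense in $\Theta_0(P)$. A convex set in $\mathbb R^\ell$ contains the relative interior of its closure (Rockafellar, 1970, Theorem 6.3), so the image contains the relative interior of $\Theta_0(P)$. These functions are a.e.\ differentiable with bounded derivative, and they are Lipschitz if $m_L$ and $m_U$ are.

Every other point of $\Theta_0(P)$ lies on a supporting hyperplane, and so equals $E[m_pl]$ for some $p$. On the open set $A_p\cup A_{-p}$, which has full measure, $m_p$ agrees locally with $m_L$ or $m_U$. Hence it too is a.e.\ differentiable with bounded derivative. In both cases Step 1 supplies the selection.\qed

\section{Proof of Theorem \ref{thm:main}}

Lemma \ref{lem:path} differentiates $m_L$ and $m_U$ along a path. Steps 1 and 2 then differentiate \eqref{eq:supp} and integrate by parts. Step 3 shows that a nonzero $J_p$ is unbounded on $L^2(P)$, and Step 4 applies the convolution theorem.

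\begin{lemma}\label{lem:path}
Let $P\in\mathbf P$ and $s\in\cS$, and write $P_\eta=P_{\eta,s}$. For small $|\eta|$, $P_\eta\in\mathbf P$. Its endpoint regression functions $m_{j,\eta}(z)$ are $C^1$ in $(z,\eta)$, and
\begin{equation}\label{eq:mdot}
\dot m_j(z)\equiv\partial_\eta m_{j,\eta}(z)\big|_{\eta=0}=E[q(Y_j-m_j(z))\,s\mid Z=z]/r_j(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $b(z)=E[s\mid Z=z]$, which is in $C^1(\cZ)$. Under $P_\eta$ the density of $Z$ is $f(1+\eta b)$, and
\[
E_\eta[\varphi\mid Z]=E[\varphi\,(1+\eta s)\mid Z]/(1+\eta b).
\]
Since $\Phi$ is closed under products, Assumptions \ref{as:P}(i)--(ii) and \ref{as:smooth}(ii)--(iii) carry over to $P_\eta$.

The function $R(z,u,\eta)=E[q(Y_j-u)(1+\eta s)\mid Z=z]$ is $C^1$ on $\cZ\times D\times\mathbb R$, and is nonincreasing in $u$ for small $|\eta|$. At $(z,m_j(z),0)$ it vanishes and has $\partial_uR=-r_j(z)<0$. The implicit function theorem gives a local $C^1$ zero $m_{j,\eta}(z)$ that satisfies \eqref{eq:mdot} and has $\partial_uR<0$. By monotonicity it is the only zero, so the local solutions agree. By compactness of $\cZ$ they exist on a common interval of $\eta$. Finally, $r_{j,\eta}=-\partial_uR/(1+\eta b)$, evaluated at this zero, is continuous in $(z,\eta)$. It therefore stays above $\bar\epsilon$ for small $|\eta|$.
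\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Differentiation.} Fix $s\in\cS$, and put
\[
\lambda\equiv-\nabla(gb)/f=bl-w\nabla b,\qquad \Delta_\eta\equiv m_{U,\eta}-m_{L,\eta}.
\]
Under $P_\eta$, the product $fl=-\nabla g$ becomes $f(l+\eta\lambda)$. By \eqref{eq:supp}, the support function of $\Theta_0(P_\eta)$ is $E[F(Z,p,\eta)]$, where the expectation is under $P$ and
\[
F(\cdot,p,\eta)=m_{L,\eta}\,p'(l+\eta\lambda)+\Delta_\eta\,\{p'(l+\eta\lambda)\}_+ .
\]
By Lemma \ref{lem:path}, there is a constant $C$ such that, for all $p$ and small $|\eta|$,
\[
|F(z,p,\eta)-F(z,p,0)|\le C|\eta|\,(1+\|l(z)\|).
\]

Let $(p_n,\eta_n)\to(p,0)$ with $\eta_n\ne0$. For almost every $z$ we have $p'l(z)\ne0$. At such a point, $p_n'l$ and $p_n'(l+\eta_n\lambda)$ eventually have the sign of $p'l$. Hence
\[
\eta_n^{-1}\{F(\cdot,p_n,\eta_n)-F(\cdot,p_n,0)\}\to\dot m_p\,p'l+m_p\,p'\lambda\quad\text{a.s.},
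\]
where $\dot m_p$ is $\dot m_U$ on $A_p$ and $\dot m_L$ elsewhere. Dominated convergence and \eqref{eq:mdot} give
\begin{equation}\label{eq:step1}
\dot\upsilon_s(p)=E[p'l\,\zeta_ps]-\int m_p\,\partial_p(gb)\,dz .
\end{equation}
The sequence $p_n\to p$ was arbitrary and $\bS$ is compact, so the convergence is uniform in $p$.

\medskip\noindent\emph{Step 2: Integration by parts.} For any $b\in C^1(\cZ)$, the product rule on $A_p$ and on its complement gives
\[
m_p\,\partial_p(gb)=\partial_p(m_Lgb)+1_{A_p}\,\partial_p(\Delta gb)-gb\,p'\nabla m_p .
\]
The first term on the right integrates to zero by \eqref{eq:ibp}. Hence
\begin{equation}\label{eq:step2}
-\int m_p\,\partial_p(gb)\,dz=E[b\,w\,p'\nabla m_p]+J_p(b).
\end{equation}
Substituting into \eqref{eq:step1} and using $Es=0$ proves \eqref{eq:deriv}. With $b=1$, the left side of \eqref{eq:step2} is $\upsilon(p)$. As $E[\zeta_p\mid Z]=0$, this gives $E\psi_p=-J_p(1)$ and completes (a).

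\medskip\noindent\emph{Step 3: The two cases.} We have $|\psi_p|\le C(1+\|l\|)$ uniformly in $p$, so $\sup_pE\psi_p^2<\infty$. If $J_p=0$, part (a) shows that $\psi_p$ lies in $L_0^2(P)$ and represents $\dot\upsilon_s(p)$. It is therefore the efficient influence function.

Suppose instead that $J_p(b)\ne0$ for some $b$. The open set $U=A_p\cup A_{-p}$ has probability one. Choose $\chi_k\in C_c^\infty(U)$ with $0\le\chi_k\le1$ and $\chi_k\to1$ on $U$. The function $1_{A_p}\Delta g\chi_kb$ is $C^1$ with compact support in $A_p$, so $J_p(\chi_kb)=0$. Thus $b_k=(1-\chi_k)b$ satisfies
\[
J_p(b_k)=J_p(b),\qquad Eb_k^2\to0 .
\]
For $s_k=b_k-Eb_k\in\cS$ we have $Es_k^2\to0$, while \eqref{eq:deriv} gives
\[
\dot\upsilon_{s_k}(p)=E[\psi_ps_k]+J_p(b)-J_p(1)\,Eb_k\ \longrightarrow\ J_p(b)\ne0 .
\]
So $\sigma_k^2\equiv\dot\upsilon_{s_k}(p)^2/Es_k^2\to\infty$, and $V(p)=\infty$.

\medskip\noindent\emph{Step 4: Regular estimators.} That an infinite bound excludes regular estimators is standard (compare van der Vaart, 1991), and the argument is short. Suppose $J_p\ne0$ and $\upsilon(p)$ has a regular estimator whose limit has characteristic function $\phi$. The convolution theorem with $\mathcal H=\operatorname{span}\{s_k\}$ gives $|\phi(t)|\le\exp(-t^2\sigma_k^2/2)$ for all large $k$. Hence $\phi(t)=0$ for $t\ne0$, which contradicts continuity at zero. This proves (b), and \eqref{eq:cov} follows from it.

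Finally, let $T_n$ be a regular estimator of $\upsilon$ in $C(\bS)$. Each $T_n(p)$ is regular, so $J_p=0$ for every $p$. By (a), the derivative $s\mapsto E[\psi_{(\cdot)}s]$ is a bounded linear map into $C(\bS)$. Apply the convolution theorem with $\mathcal H=\cS$. Since $\cS$ is dense in $L_0^2(P)$, the variable $\mathbb G_0(p_1)\pm\mathbb G_0(p_2)$ has variance $E[(\psi_{p_1}\pm\psi_{p_2})^2]$. Polarization gives the covariance \eqref{eq:cov} and completes (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
(i) A line parallel to $p$ meets the open set $A_p$ in countably many open intervals. Each endpoint lies in $\partial\cZ$ or in $\{p'l=0\}$, so $\Delta gb$ vanishes there. On almost every such line $\partial_p(\Delta gb)$ is integrable, and its integral over each interval is then zero. Fubini's theorem gives $J_p(b)=0$.

(ii) Since $l(Z)$ has a density, $g$ is not identically zero. By compactness there is $c\in(0,\max g)$ with $\Delta>0$ on $\{g\ge c\}$. Let $b=(g-c)^2/(\Delta g)$ on this set and $b=0$ elsewhere, so that $b\in C^1(\cZ)$ and $\Delta gb=(g-c)_+^2$. Then
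\[
J_p(b)=2E[(g-c)_+(p'l)_+].
\]
By \eqref{eq:ibp} with $h=\Delta b$, we have $E[(g-c)_+\,p'l]=0$. Therefore $J_p(b)=E[(g-c)_+|p'l|]$, which is positive because $p'l\ne0$ a.s.
\end{proof}

\end{document}
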